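\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BE{\mathbb E}
\def\RP{\mathbb{RP}}
\def\calT{\mathcal T}
\def\calK{\mathcal K}
\def\calL{\mathcal L}
\def\ti{\widetilde}
\def\vp{\varphi}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[The complexity of torus semi-bundles]{Twisted gluing data and the complexity of torus semi-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A torus semi-bundle is a closed orientable 3-manifold made of two twisted $I$-bundles over the Klein bottle. We prove that the least number of tetrahedra needed to triangulate it is $\max\{6,D+5\}$, where $D$ is the length of the gluing map in the Farey tessellation. This determines the complexity of every rational homology sphere with Sol geometry, and confirms the conjecture of Martelli and Petronio for the Seifert manifolds over $S^2(2,2,2,2)$ and $\RP^2(2,2)$. The proof lifts a triangulation to the infinite dihedral cover and averages the Euler characteristics of three dual surfaces in finite covers.
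\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

\subsection{Motivation}

The complexity $c(M)$ of a closed irreducible 3-manifold $M$ is the least number of tetrahedra from which $M$ can be built by gluing faces in pairs. With three exceptions it agrees with the invariant of Matveev~\cite{Matveev}. Upper bounds are easy to produce. Martelli and Petronio~\cite{MP} found systematic ones for geometric manifolds and conjectured that they are sharp for Seifert manifolds, outside an explicit list. Matching lower bounds are scarce. Published infinite families of closed manifolds of known complexity include certain lens spaces~\cite{JRT:lens,HS} and certain Seifert manifolds with three exceptional fibres~\cite{JRT:Z2,JRST:II}. For Sol manifolds, Lackenby and Purcell~\cite{LP} determined the complexity up to a universal multiplicative constant.

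Most of the exact results count the cells of a surface dual to a mod 2 cohomology class. A minimal triangulation has one vertex, so each class is represented by exactly one cocycle. For the manifolds of this paper the resulting count has the correct growth, but the wrong constant term.

To find the missing constant we pass to an infinite cover, as do Garoufalidis and Yoon~\cite{GY} in another setting. They lift a triangulation to an infinite cyclic cover and record the deck transformations that occur in its gluing data. The resulting twisted Neumann--Zagier matrices are a finite object that controls every finite cyclic cover. Our manifolds usually have no infinite cyclic cover, but they have an infinite dihedral one. In that cover some edges are no longer loops, so a class has many cocycles and we can average over them. The average is computed from the lifted triangulation, and is the same, per sheet, in all large finite covers. In short,
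\be
\boxed{\text{The edges that open up in the cover pay for the additive constant.}}
\ee

\subsection{Torus semi-bundles and their complexity}
\label{sub.main}

Let $\calK$ be the orientable twisted $I$-bundle over the Klein bottle. Its boundary torus double covers the Klein bottle, and $H_1(\partial\calK)$ has a basis $x,y$, unique up to signs, on which the covering involution acts by $x\mapsto x$, $y\mapsto -y$. Here $x$ is the square of an orientation-reversing loop of the Klein bottle.

A \emph{torus semi-bundle} is a union $M=\calK_0\cup\calK_1$ of two copies of $\calK$ along a torus. The bases $x_i,y_i$ give two edges $E_0,E_1$ of the Farey tessellation of that torus. Let $D$ be the number of Farey triangles crossed on the way from $E_0$ to $E_1$. The geometry of $M$ is flat if $E_0=E_1$, Nil if the two edges share exactly one endpoint, and Sol otherwise. Every closed orientable Sol manifold is a torus bundle or a torus semi-bundle.

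\begin{theorem}
\label{thm.main}
For every torus semi-bundle $M$ we have
\be
c(M)=\max\{6,\,D+5\}.
\ee
\end{theorem}

In particular, this gives the complexity of all Sol rational homology spheres. In the Nil case it proves the conjectured formula of~\cite{MP} for two families with exceptional fibres. We use the Seifert parameters of that paper.

\begin{corollary}
\label{cor.nil}
We have
\begin{align*}
c\big(S^2,(2,1),(2,1),(2,1),(2,1),t\big)&=t+7 \qquad (t\geq -1),\\
c\big(\RP^2,(2,1),(2,1),t\big)&=t+6 \qquad (t\geq 0).
\end{align*}
\end{corollary}

The upper bound in Theorem~\ref{thm.main} is an instance of the constructions of~\cite{Anisov,MP}; the new part is the lower bound. The closest earlier bound is the inequality of Jaco, Rubinstein and Tillmann~\cite{JRT:Z2}, extended to toroidal manifolds by Nakamura~\cite{Nakamura}. Applied to the torus bundle that double covers $M$, together with Theorem~\ref{thm.lower} below, it gives $c(M)\geq D+1$. The formula proposed by Anisov~\cite{Anisov} for torus bundles, applied in the same way, would give only $2c(M)\geq 2D+5$. We do not classify the minimal triangulations.

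\subsection{Gluing data and their twisted version}
\label{sub.twisted}

Write $\pi=\pi_1(M)$. The torus carries a normal subgroup $\Lambda\cong\BZ^2$, and the quotient is the infinite dihedral group $Q=\langle r_0,r_1\mid r_0^2,r_1^2\rangle$. The corresponding cover is $\ti M=T^2\times\BR$. Thus $M$ is irreducible and aspherical, $\pi$ is torsion-free, and neither $M$ nor its covers contain a projective plane.

The element $r_i$ acts on $\Lambda$ by $x_i\mapsto x_i$, $y_i\mapsto-y_i$, hence on the Farey tessellation by the reflection in $E_i$. We note two consequences. First, $Q$ acts trivially on
\[
V=\Lambda/2\Lambda\cong(\BZ/2)^2 .
\]
Second, if $g\in\pi$ maps to an element of order two of $Q$, then $g^2$ is conjugate to an odd multiple of $x_0$ or $x_1$, so it is nonzero in $V$.

Let $\calT$ be a one-vertex triangulation of $M$ with $N$ tetrahedra, hence $N+1$ edges, and let $\ti\calT$ be its lift to $\ti M$. The group $Q$ acts simply transitively on the vertices of $\ti\calT$. It also acts simply transitively on $\BZ$, by
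\[
r_0(h)=1-h,\qquad r_1(h)=-1-h .
\]
We fix an equivariant bijection between the two sets, and call the integer attached to a vertex its \emph{height}.

After choosing lifts $\ti e_i$ and $\ti\Delta_j$ of the edges and tetrahedra, one obtains twisted gluing matrices over $\BZ[Q]$ as in~\cite{GY,GY2}: each edge of $q\cdot\ti\Delta_j$ that is glued to $\ti e_i$ contributes the monomial $q$ to the $(i,j)$-entry. If $\ti e_i$ starts at height $0$, this monomial says that the corresponding edge of $\ti\Delta_j$ starts at height $q^{-1}(0)$. We will work with the heights directly. The symplectic property of the matrices is not needed.

The \emph{length} of an edge of $\calT$ is the distance between the heights of the ends of a lift. An edge is \emph{horizontal} if its length is zero and \emph{vertical} otherwise. Vertical edges exist, because the edges generate $\pi$. A horizontal edge represents an element of $\Lambda$, whose image in $V$ is its \emph{colour}. A horizontal edge of colour $0$ is \emph{null}.

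The coincidences among the four heights of a tetrahedron define a partition of $4$, its \emph{type}. We write
\[
N=N_4+N_{31}+N_{22}+N_{211}+N_{1111}
\]
accordingly, and call a face or tetrahedron horizontal if all its edges are. We need three further numbers.
\begin{itemize}
\item $U_4$ counts the horizontal tetrahedra in which opposite edges have different colours. The sum of the two colours is the same for all three pairs.
\item $U_{22}$ counts the tetrahedra of type $22$ whose two horizontal edges have different colours.
\item $N_{31}^0$ counts the tetrahedra of type $31$ with exactly one null edge.
\end{itemize}
Finally, let $P_v\subset M$ be the union of the closed 2-cells dual to the vertical edges, and set
\be
\label{Xnu}
X=N_{31}+U_{22}+N_{211}+\tfrac54N_{1111}-\chi(P_v),\qquad
\nu=U_4+\sum_{e\text{ null}}(\deg e-4).
\ee

\subsection{Dual surfaces and their twisted version}
\label{sub.surfaces}

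Let $M_n$ be the quotient of $\ti M$ by $(r_0r_1)^n$. It is a torus bundle that covers $M$ with degree $2n$, and its triangulation $\calT_n$ has vertex set $\BZ/2n$. Since the monodromy is trivial on $V$, the map $\Lambda\to V$ extends to a class in $H^1(M_n;V)$. Fix such a class, and choose a cocycle $\kappa$ on $\calT_n$ that represents it, \emph{uniformly at random}.

Let $\vp$ be one of the three nonzero homomorphisms $V\to\BZ/2$. An edge $e$ of $\calT_n$ is \emph{odd} or \emph{even} according to the value of $\vp(\kappa(e))$. The closed 2-cells dual to the odd edges form an embedded closed surface $\Pi_\vp$. The parity of a horizontal edge depends only on its colour, whereas the parities of the edges of any tree are independent and uniform.

\begin{theorem}
\label{thm.average}
If $n$ exceeds the length of every edge, then
\be
\frac1{2n}\,\BE\sum_\vp-\chi(\Pi_\vp)=N-2-\frac{X+\nu}2 .
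\ee
\end{theorem}

This is a twisted version of~\cite[Lem.~4]{JRT:Z2}, and $X$ is the new term. The device of averaging dual surfaces over a cohomology class is due to Swartz~\cite{Swartz}. Passing to a cover so that three mod 2 classes become available was used in~\cite{JRST:ideal} for once-punctured torus bundles.

For a closed surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. For surfaces in $M_n$, this is $-\chi(S)$ plus twice the number of spheres. The next bound is proved by the method of Bredon and Wood~\cite{BW}; see~\cite{DW} for a full computation of the mod 2 Thurston norm of Sol manifolds.

\begin{theorem}
\label{thm.lower}
For each nonzero $\vp$, let $S_\vp\subset M_n$ be an embedded closed surface whose dual class restricts to $\vp$ on the fibre. Then
\be
\frac1{2n}\sum_\vp\chi_-(S_\vp)\geq D .
\ee
\end{theorem}

The term $\nu$ can be negative, because of null edges of degree three. We compensate for these by compressing the surfaces, following the strategy of~\cite{JRT:Z2} and especially~\cite{Nakamura}. Call $\calT$ \emph{reduced} if it has $c(M)$ tetrahedra and, subject to this, the fewest null edges.

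\begin{theorem}
\label{thm.compress}
Let $\calT$ be reduced, and let $n$ exceed the length of every edge. Then the surfaces $\Pi_\vp$ can be compressed, along disjoint discs made of cells dual to null edges, to surfaces $\Pi'_\vp$ with
\be
\label{eqn.Y}
\frac1{2n}\,\BE\sum_\vp-\chi(\Pi'_\vp)\leq N-2-\frac Y2,\qquad\text{where }\ Y=X-\frac12N_{31}^0 .
\ee
The discs lie in horizontal tetrahedra. If every horizontal edge is null, no compression is performed.
\end{theorem}

If there were no spheres and $Y>4$, the last two theorems would give $D<N-4$, which is the lower bound we want. Section~\ref{sec.part2} deals with the spheres and with the case $Y\leq4$.

\section{Proofs: twisted dual surfaces}
\label{sec.part1}

We begin with the published facts that we use. A \emph{layered solid torus} is a subcomplex isomorphic to one built from the one-tetrahedron solid torus by repeatedly gluing a tetrahedron onto the two boundary faces, across a boundary edge. A triangulation of $M$ with $N=c(M)$ tetrahedra has the following properties.

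\begin{enumerate}
\item[(M1)] It has one vertex, the vertex link is its only normal sphere, and no face is a cone, that is, a face with exactly two edges identified by folding about their common corner~\cite[Thm.~6.1, Cor.~5.4]{JR}.
\item[(M2)] It has no edge of degree one or two. An edge of degree three is the interior edge $e_2$ of a layered solid torus with two tetrahedra. The boundary edges $e_1,e_3,e_4$ have degrees $5,3,1$ in this solid torus, and $e_k$ is homotopic to $e_1^k$. A layered solid torus has at most one interior edge of degree three. See~\cite[Secs.~2, 3.1]{JRT:lens} and~\cite[Lem.~2.1]{Nakamura}.
\item[(M3)] Two distinct maximal layered solid tori meet in at most an edge~\cite[Lem.~20]{JRT:lens}.
\item[(M4)] $N\geq6$. Indeed, by computer enumeration, closed orientable irreducible manifolds of complexity at most five have finite fundamental group~\cite[Sec.~1]{MP}.
\end{enumerate}

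\begin{proof}(of Theorem~\ref{thm.average})
A tetrahedron has $0$, $3$ or $4$ odd edges. Suppose $t_3$ tetrahedra of $\calT_n$ have three and $t_4$ have four. Then $\Pi_\vp$ has $t_3+t_4$ vertices, $(3t_3+4t_4)/2$ edges, and one 2-cell for each odd edge. The degrees of the odd edges add up to $3t_3+4t_4$, so
\be
\label{eqn.euler}
-4\chi(\Pi_\vp)=\sum_{e\text{ odd}}(\deg e-4)-t_3 .
\ee
We sum over $\vp$ and take expectations. The expected number of $\vp$ for which an edge is odd is $0$ for a null edge, $2$ for any other horizontal edge, and $3/2$ for a vertical edge.

A tetrahedron counts in $t_3$ exactly when a pair of opposite edges have different parities. For types $4$ and $22$, this happens for two $\vp$ if the tetrahedron is counted by $U_4$ or $U_{22}$, and for none otherwise. In the other types some vertex is alone at its height, so it happens with probability $1/2$ for each $\vp$.

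Since the sum of $\deg e-4$ over all edges of $\calT$ is $2N-4$, the left side of the theorem equals
\be
\label{eqn.mid}
N-2-\frac\nu2-\frac{U_{22}}2-\frac38(N_{31}+N_{211}+N_{1111})-\frac18\sum_{e\text{ vertical}}(\deg e-4).
\ee
The degrees of the vertical edges add up to $3N_{31}+4N_{22}+5N_{211}+6N_{1111}$. Counting the cells of $P_v$ shows that the number of vertical edges is
\[
\chi(P_v)+\tfrac12N_{31}+N_{22}+N_{211}+N_{1111}.
\]
Hence the last sum in~\eqref{eqn.mid} is $N_{31}+N_{211}+2N_{1111}-4\chi(P_v)$, and the theorem follows.
\end{proof}

\begin{proof}(of Theorem~\ref{thm.lower})
Assume $D\geq1$. Reflecting the strip of $D$ triangles between $E_0$ and $E_1$ repeatedly gives a bi-infinite line in the tree dual to the Farey tessellation. The monodromy $A$ of $M_n$ translates this line by $2nD$ steps. Define the \emph{class} of a Farey edge $\{u,v\}$ to be $u+v\in V$. Neither endpoint of an edge lies in its class, and $A$ preserves classes.

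Fix $\vp$, write $S=S_\vp$, and let $w$ be the nonzero element of $\ker\vp$. We may assume that the projection to the circle is Morse on $S$, with distinct critical values. A regular fibre meets $S$ in a multicurve of mod 2 class $w$. So there are essential curves in it, and their common slope reduces to $w$. Going once around the circle, this slope moves from some $s$ to $A^{\pm1}s$.

At an extremum, or at a saddle that forms a pair of pants, the curves before and after can be made disjoint in the torus, and the slope does not change. At the remaining saddles a band joins the two sides of one essential curve. The slope then changes from $s'$ to a slope $s''$ meeting $s'$ twice, and the corresponding piece of $S$ is a M\"obius band with a hole. These pieces are disjoint, have $\chi=-1$, and have boundary essential in $M_n$. Hence their number is at most $\chi_-(S)$. The geodesic from $s'$ to $s''$ crosses exactly one Farey edge, namely $\{(s'+s'')/2,(s'-s'')/2\}$.

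A Farey triangle with vertex $s$ is separated from its image under $A^{\pm1}$ by $2nD$ consecutive Farey edges along the line. Those of class $w$ have neither $s$ nor $A^{\pm1}s$ as an endpoint, so they separate these slopes, and each requires its own saddle. Thus $\chi_-(S_\vp)$ is at least the number of edges of class $w$ in one period of the line. Summing over $\vp$ gives $2nD$.
\end{proof}

\begin{proof}(of Theorem~\ref{thm.compress})
A \emph{corner} at an edge $f$ is one of the $\deg f$ incidences of a tetrahedron with $f$. Suppose $f$ is null. We label each face around $f$ by the common colour of its other two edges if the face is horizontal, and by $*$ otherwise. Each corner lies between two labels. It is \emph{flat} if both are the same nonzero colour, in which case its tetrahedron is horizontal and has exactly two null edges, which are opposite.

\smallskip
\emph{Step 1: marking corners.}
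Let $e_2$ be a null edge of degree three, with notation as in (M2), and let $\calL$ be the maximal layered solid torus containing its two tetrahedra. Since $e_1^2\in2\Lambda$, Section~\ref{sub.twisted} shows that $e_1$ is horizontal. By (M2) and (M3), different edges $e_2$ give solid tori with no common face. We mark one corner in $\calL$, as follows.

If $e_1$ is null, mark one of its five corners in the first two tetrahedra.

Otherwise, the edges of $\calL$ are distinct positive powers of $e_1$, and the even powers are null. Exactly one boundary edge $f$ is null. Mark the corner at which $f$ first appears in the layering; it is flat. In this case we also have:
\be
\label{eqn.max}
\text{no tetrahedron is glued to both boundary faces of $\calL$.}
\ee
Indeed, the three boundary edges of $\calL$ are distinct, so such a tetrahedron would be layered across one of them. That edge cannot have degree one in $\calL$, by (M2). So the new edge would be a higher power of $e_1$ than any edge of $\calL$, and we would obtain a larger layered solid torus.

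Marks occur only at null edges of degree at least four, by (M2) and (M3). If a null edge $f$ has $k(f)$ marked and $m(f)$ unmarked corners, then
\be
\label{eqn.num}
\nu=U_4+\sum_{f\text{ null},\ \deg f\geq4}\big(m(f)-4\big).
\ee
Call an edge $f$ in this sum \emph{deficient} if $m(f)\leq3$, and call $4-m(f)$ its \emph{deficit}.

\smallskip
\emph{Step 2: deficient edges.}
Let $f$ be deficient. It has a mark, and all its marks are of the second kind, since a mark of the first kind comes with four unmarked corners. Let $\calL$ contain one of them. The corners of $\calL$ at $f$ are consecutive, and their number is odd, because layering adds two to the degree of each surviving boundary edge. The two corners next to this block are distinct by~\eqref{eqn.max}, and unmarked by (M3). Since $m(f)\leq3$, the block is a single corner. Marked corners are not adjacent, so
\[
(k,m)\in\{(1,3),\,(2,2),\,(2,3),\,(3,3)\}.
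\]

We claim that the corners at $f$ lie in distinct tetrahedra. Otherwise some tetrahedron $\Delta$ has two unmarked corners at $f$. If they are not adjacent, then in each of the four cases they are the two neighbours of a marked corner, contradicting~\eqref{eqn.max}. If they are adjacent, then two faces of $\Delta$ are glued together, and a third is glued to some $\calL$. As there is no edge of degree one, $\Delta$ is a one-tetrahedron solid torus. Its three edges are the boundary edges of $\calL$, so they are distinct. This contradicts (M3).

Call $f$ \emph{compressible} if all its corners are flat. If $k=1$, then $f$ is compressible. Indeed, $f$ is then the axis of an octahedron made of four distinct tetrahedra, and a 4--4 move can replace $f$ by either diagonal of the equator. As $\calT$ is reduced, both diagonals are null. The equatorial edge in the marked tetrahedron is null as well, so all four labels agree.

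\smallskip
\emph{Step 3: paying the deficits.}
Let $f$ be deficient and not compressible, so that $k\geq2$. Consider a corner between two different nonzero colours. Its tetrahedron is counted by $U_4$ and has no other null edge, and we let it pay $1$ to $f$. This covers the deficit if $(k,m)$ is $(2,2)$ or $(3,3)$, because then every label is a nonzero colour and the label changes at least twice. It also covers the case $(2,3)$, unless the five labels are
\[
u,u,u,u,*\qquad\text{or}\qquad u,u,u,u,0\qquad(u\neq0).
\]
In the first case, the two tetrahedra next to the label $*$ are counted by $N^0_{31}$. Each pays $1/2$ to $f$, its only null edge.

In the second case we call $f$ \emph{exceptional}. The two tetrahedra next to the face $\sigma$ labelled $0$ are counted by $U_4$, and their null edges are the three edges of $\sigma$. Each pays $1/2$ to $f$. Neither pays more than $1$ in total unless all three edges of $\sigma$ are exceptional. In that event the two tetrahedra together overpay by $1$, and we call $\sigma$ a \emph{compressible face}.

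Let $C$ be the number of compressible edges and faces. Since deficits are at most $2$, Equation~\eqref{eqn.num} gives
\be
\label{eqn.C}
\nu+\tfrac12N_{31}^0+2C\geq0 .
\ee

\smallskip
\emph{Step 4: compressing.}
To a compressible edge we assign its closed dual 2-cell. The three edges of a compressible face $\sigma$ are distinct, since each has only one label $0$, and each has exactly one unmarked flat corner. Two of these three corners lie in different tetrahedra. We assign to $\sigma$ the union of the closed cells dual to the corresponding two edges; these cells meet along the arc dual to $\sigma$.

By Step 2, in both cases we obtain an embedded disc. Its boundary crosses only faces with colours $(0,u,u)$, for one fixed $u\neq0$. So for every $\kappa$, each lift of the disc meets $\Pi_\vp$ exactly in its boundary, for the two $\vp$ with $\vp(u)=1$. Surgery along the lift lowers $\sum_\vp-\chi(\Pi_\vp)$ by $4$.

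Two of the discs can meet only in a tetrahedron where both have an unmarked flat corner. Hence each disc meets at most three others, and at least $C/4$ of them are pairwise disjoint. Surgery along all their lifts lowers the sum by at least $2nC$. Now~\eqref{eqn.Y} follows from Theorem~\ref{thm.average} and~\eqref{eqn.C}. If every horizontal edge is null, there are no flat corners and $C=0$.
\end{proof}

\section{Examples}
\label{sec.examples}

\subsection{A triangulation with $D+5$ tetrahedra}
\label{sub.upper}

We describe the dual spine. Write $\partial\calK=\BR^2/\BZ^2$, with covering involution $\iota(s,t)=(s+\frac12,-t)$. The figure-eight graph $\{t=\frac14\}\cup\{s=0\}$ has loops $x$ and $y$. It meets its image under $\iota$ in two points, which $\iota$ exchanges. Resolving its vertex gives a theta graph $\theta$ with slopes $x,y,x\pm y$, with either sign.

The Klein bottle, together with the mapping cylinder of the projection of $\theta$, is a simple polyhedron in $\calK$ with three vertices. Two come from the vertices of $\theta$ and one from the double point.

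Let $D\geq1$. Choose the signs so that the theta graphs for $\calK_0$ and $\calK_1$ correspond to the first and last of the $D$ Farey triangles between $E_0$ and $E_1$. They differ by $D-1$ flips, whose trace in $T^2\times I$ is a simple polyhedron with $D-1$ vertices~\cite{Anisov,MP}. The union of the three polyhedra has a connected singular graph, its regions are discs, and its complement is the product of an open hexagon and an interval. So it is a special spine, dual to a one-vertex triangulation with $3+(D-1)+3$ tetrahedra. For $D=0$ we use the same theta graph twice, with no flips. Thus
\be
\label{eqn.upper}
c(M)\leq\max\{6,D+5\}.
\ee

\subsection{Its twisted data}

For this triangulation $P_v$ is the union of the two Klein bottles. There are no null edges, and at each double point a strand of colour $x_i$ crosses one of colour $y_i$. For $D\geq1$ we find
\[
N_{31}=4,\quad N_{22}=U_{22}=2,\quad N_{211}=N_{1111}=0,\quad \chi(P_v)=0,\quad \nu=0 .
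\]
So $X=6$, and the average in Theorem~\ref{thm.average} is $N-5=D$. The bound of Theorem~\ref{thm.lower} is therefore attained.

\section{Proofs: complexity}
\label{sec.part2}

In this section $\calT$ is reduced, and $n$ exceeds twice the length of every edge. We will use that a connected closed surface in $M$ which crosses some edge exactly once is nonseparating, and hence has $\chi\leq0$.

Faces with three distinct heights occur only in tetrahedra of type $211$, which have two of them, and of type $1111$, which have four. If $N_{1111}=0$, these faces therefore join the tetrahedra of type $211$ into \emph{cycles}. The cycles are dual to the circles of triple points of $P_v$.

\begin{lemma}
\label{lem.counts}
The following hold.
\begin{enumerate}
\item[(a)] If there is a horizontal edge, then $\chi(P_v)\leq0$. If moreover $N_{1111}>0$, then $N_{211}>0$.
\item[(b)] $N_{31}$ is even. If $N_{31}=0$, then $N_{211}\neq1$.
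\item[(c)] $N_{1111}\neq1$.
\item[(d)] If $N_{1111}=0$ and $N_{211}>0$, then $Y>4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The boundary of a regular neighbourhood of $P_v$ is a normal surface of Euler characteristic $2\chi(P_v)$. It misses the horizontal edges, so it contains no sphere by (M1). If $N_{211}=0$, the tetrahedra of type $1111$ are glued only to each other. So if there are any, they make up $\calT$, and no edge is horizontal.

(b) Twice the number of horizontal faces is $4N_4+N_{31}$. Next, lift each horizontal edge to height $0$, and fix an integer $i\neq0$. Going around these lifts, the number of corners at which exactly one of the two other vertices has height $i$ is even. Such corners have type $31$ or $211$. Hence, if $N_{31}=0$ and each tetrahedron of type $211$ is lifted with repeated height $0$, then
\be
\label{eqn.parity}
\text{each $i\neq0$ is a height of an even number of these lifts.}
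\ee
In particular $N_{211}\neq1$.

(c) Let $C_*$ be the oriented chain complex of the full simplex on the vertex set $\BZ$, modulo the action of $Q$. Send each simplex of $\calT$ to the oriented simplex spanned by its heights, or to zero if two heights agree. This is a chain map. If $N_{1111}=1$, it sends the fundamental cycle to a cycle $\pm[h_0,h_1,h_2,h_3]$ with $h_0<h_1<h_2<h_3$.

The group $C_2$ is free, because $Q$ acts freely on three-element sets. The two faces of largest diameter must cancel each other, so $[h_0,h_1,h_3]=[h_0,h_2,h_3]$ in $C_2$. But an element of $Q$ carrying the first set to the second exchanges $h_0$ and $h_3$. It therefore gives $[h_0,h_1,h_3]=-[h_0,h_2,h_3]$, a contradiction.

(d) A cycle lifts to a closed cycle in $\ti M$, again because $Q$ acts freely on three-element sets. Let $h_0,h_1,h_2$ be its heights, and let $p_i$ be the number of its tetrahedra in which $h_i$ is repeated. Let $\{i,j,k\}=\{0,1,2\}$. If $p_j=p_k=0$, an edge has degree $p_i$ and lies in $p_i$ distinct tetrahedra, so $p_i\geq4$ by (M2). If $p_k=0$ and $p_i=1$, the face with heights $h_i,h_i,h_k$ is a cone, contradicting (M1). So a cycle has at least three tetrahedra, and has exactly three only if $p_0=p_1=p_2=1$. If there are two cycles, then $Y\geq6$ by (a).

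Suppose there is just one. Among the three distances $|h_i-h_j|$, either one or all are even. The largest even one, $L$, differs from the other two. Cut $P_v$ along its circle of triple points. On each resulting surface the dual edges have constant length, so one surface $R$ has length $L$ and exactly one boundary circle. Edges of even length have a $Q$-invariant direction: upwards at even heights and downwards at odd heights. So $R$ is two-sided, hence orientable, and $\chi(R)$ is odd.

Removing the interior of $R$ from $P_v$ leaves a closed surface $F$, each component of which crosses some edge once. If $\chi(R)\leq-1$, this gives $\chi(P_v)\leq-1$. If $R$ is a disc, surgery of $F$ along $R$ gives a surface with the same property. Then $\chi(F)+2\leq0$, and again $\chi(P_v)\leq-1$.

Thus $Y\leq4$ would force $N_{211}=3$ and $N_{31}=0$. In that case $p_0=p_1=p_2=1$. When the three tetrahedra are lifted with repeated height $0$, each of the heights $L$ and $-L$ occurs exactly once. This contradicts~\eqref{eqn.parity}.
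\end{proof}

\begin{proposition}
\label{prop.ess}
If some horizontal edge is not null-homotopic, then $D<N-4$.
\end{proposition}

\begin{proof}
\emph{Step 1: there are no spheres.}
Choose such an edge $e$, with nonzero colour if possible. By Theorem~\ref{thm.compress}, each lift of $e$ to $M_n$ is a loop meeting $\Pi'_\vp$ at most once. Every component of $\Pi'_\vp$ crosses some odd edge exactly once. So a sphere component would bound a ball containing a vertex. The ball would contain the lift of $e$ at that vertex, which is impossible.

Theorems~\ref{thm.lower} and~\ref{thm.compress} now give $D\leq N-2-Y/2$, so we may assume $Y\leq4$. If $N_{1111}>0$, parts (a) and (c) of Lemma~\ref{lem.counts} force $N_{1111}=2$, $N_{211}=1$ and $N_{31}\leq1$, contradicting (b). So $N_{1111}=0$, and then $N_{211}=0$ by (d). Hence $P_v$ is a closed surface, and each of its components has $\chi\leq0$.

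\smallskip
\emph{Step 2: two Klein bottles.}
Let $F$ be a component of the preimage of $P_v$ in $\ti M$. Its dual edges join two fixed heights, so $F$ is compact and two-sided, and its stabilizer in $Q$ has order at most two. The cells dual to horizontal edges meet $F$ along a graph $B^-$ from the lower side and a graph $B^+$ from the upper side. These graphs are trivalent, possibly with circle components. Their vertices correspond to tetrahedra of type $31$, and their crossings to tetrahedra of type $22$.

The edges of $B^\pm$ are coloured by $V$, and the colours add up to zero at each vertex. The edges whose colour is not in $\ker\vp$ form a multicurve $B^\pm_\vp$. Pushing loops of $F$ to either side shows that both $B_\vp^-$ and $B_\vp^+$ are dual to $\vp|_F$.

Call a vertex \emph{rainbow} if its three colours are nonzero. The number of rainbow vertices of $B^-$ is even, since they are the endpoints of the arcs of any fixed nonzero colour. If there are none, the edges of nonzero colour form disjoint circles, and the mod 2 intersection number of $B^-_\vp$ and $B^-_{\vp'}$ vanishes. For $\vp\neq\vp'$, the class $\vp\cup\vp'$ generates $H^2(\ti M;\BZ/2)$. So if $F$ is nonzero in $H_2(\ti M;\BZ/2)$, then $B^-$ has at least two rainbow vertices.

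For $i=0,1$, consider the components $F$ whose two heights lie on opposite sides of the fixed point $\pm\frac12$ of $r_i$. They are finite in number and their union separates the ends of $\ti M$, so an odd number of them are homologically nonzero. The involution $r_i$ permutes the nonzero ones, so it preserves one of them, $F_i$, and exchanges its two sides. Since $r_0$ and $r_1$ are not conjugate, $F_0$ and $F_1$ have different images in $M$.

Distinct vertices of $B^-\subset F_i$ give distinct tetrahedra of $\calT$. We obtain four tetrahedra of type $31$ without null edges. Therefore
\[
Y=4,\qquad N_{31}=4,\qquad U_{22}=0,\qquad \chi(P_v)=0 .
\]
In particular $F=F_0$ is a torus.

\smallskip
\emph{Step 3: a strict improvement.}
Each graph $B^\pm\subset F$ now consists of a theta graph, with one edge of each nonzero colour, and some circles. By the intersection number above, two cycles of the theta graph form a basis of $H_1(F;\BZ)$. So its complement is a disc, and the circles are null-homotopic.

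Orient the edges $b^\pm_1,b^\pm_2,b^\pm_3$ of each theta graph from one vertex to the other, and index them by their colours. As $U_{22}=0$, only strands of equal colour cross. Let $m_i$ be the algebraic intersection number of $b_i^-$ and $b_i^+$. In the bases $b_1^\pm-b_3^\pm$, $b_2^\pm-b_3^\pm$, the intersection form has determinant
\be
\label{eqn.det}
\det\begin{pmatrix}m_1+m_3&m_3\\ m_3&m_2+m_3\end{pmatrix}=m_1m_2+m_1m_3+m_2m_3=\pm1 .
\ee
The cycles $b_i^--b_j^-$ and $b_i^+-b_j^+$ are dual to the same class mod 2, so $m_i+m_j$ is even. By~\eqref{eqn.det}, all $m_i$ are odd and two of them, say $m_i$ and $m_j$, have opposite signs.

Take the $\vp$ that is nonzero on these two colours, and let $k$ be the number of crossings of $B_\vp^-$ and $B_\vp^+$. These multicurves can be isotoped to cross only
\[
k'=|m_i+m_j|\leq k-2
\]
times.

Near a copy of $F$ in $M_n$, the surface $\Pi'_\vp$ is
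\[
\big(B_\vp^-\times[-1,0]\big)\cup W\cup\big(B_\vp^+\times[0,1]\big),
\]
where $W$ is one of the two closed checkerboard regions of $B_\vp^-\cup B_\vp^+$. Each occurs with probability $1/2$, since the two sides of $F$ have different heights. Their Euler characteristics add up to $\chi(F)-k=-k$. So the expected value of $-\chi$ on this piece is $k/2$.

Replace the piece by the traces of the two isotopies, together with the better checkerboard region of the isotoped multicurves. The new piece has the same boundary, and $-\chi\leq k'/2\leq k/2-1$. The mod 2 class of the surface changes by a multiple of $[F]$, which does not affect its restriction to the fibre. Every component meeting the new piece crosses a horizontal loop once, so no sphere is created.

We do this at all $n$ copies of $F$. Theorem~\ref{thm.lower} then gives $2nD\leq2n(N-4)-n$.
\end{proof}

\begin{proposition}
\label{prop.iness}
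If every horizontal edge is null-homotopic, or there is no horizontal edge, then $D<N-4$.
\end{proposition}

\begin{proof}
Here $\Pi'_\vp=\Pi_\vp$ and $Y=X$. Spheres may occur, but $X$ is large enough to absorb them.

\smallskip
\emph{Step 1: $N_{1111}\geq4$.}
Identify the vertices of the universal cover with $\pi$. As $\pi$ is torsion-free, the oriented chain complex of the full simplex on $\pi$ is a free resolution of $\BZ$. Its quotient by $\pi$ computes $H_*(\pi)=H_*(M)$. A tetrahedron with a null-homotopic edge has a repeated vertex and maps to zero in this complex. So the fundamental class is a sum of $N_{1111}$ oriented simplices, each with four distinct heights. It suffices to show that a cycle $z$ made of at most three such simplices is a boundary.

Assume that $z\neq0$ and that no two of its terms cancel. Choose an edge $\{g,g'\}$ of a term of $z$ with the largest difference of heights. A term contains at most one translate of this edge, and the edge has trivial stabilizer. So the terms containing a translate can be written as $[g,g',p,q]$, with well-defined oriented pairs $[p,q]$.

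The faces containing $\{g,g'\}$ cancel, so these pairs form a 1-cycle. It has at most three terms and no cancellation, hence it is a triangle $p,q,r$. Thus $z$ has three terms, and the simplex $[g,g',p,q,r]$ makes it homologous to $\pm([g,p,q,r]-[g',p,q,r])$. This is a cycle of the same kind with only two terms, so it vanishes by what we have just shown.

If there is a horizontal edge, parts (a) and (b) of Lemma~\ref{lem.counts} give $N_{31}+N_{211}\geq2$, and so $X\geq7$. If there is none, $P_v$ is the whole spine and $X=\frac54N-1$. By (M4), in both cases
\be
\label{eqn.X}
X\geq\tfrac{13}2 .
\ee

\smallskip
\emph{Step 2: counting spheres.}
Fix $\vp$. The complementary regions of $\Pi_\vp$ correspond to the components of the graph formed by all vertices and the even edges. A sphere component of $\Pi_\vp$ bounds a ball, and we assign to it the adjacent region inside this ball. Different spheres get different regions, and each of these regions lifts to a bounded region of $\ti M$.

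Pull $\kappa$ back to $\ti\calT$. Let $\rho_0$ be the probability that a given vertex of even height is the lowest vertex in its component of the even graph, and define $\rho_1$ likewise for odd height. If these depend on the vertex, take the largest values. The expected number of spheres in $\Pi_\vp$ is at most $n(\rho_0+\rho_1)$. We claim that
\be
\label{eqn.rho}
\rho_0+\rho_1\leq\tfrac{13}{32}.
\ee

Let $l_0$ and $l_1$ be the numbers of distinct lower neighbours in $\ti\calT$ of a vertex of even and of odd height. Then $\rho_i\leq2^{-l_i}$. Reflections exchange the two parities and reverse the order, so $l_0+l_1$ is the total number of neighbours of a vertex. Each nonzero even edge length contributes one to both $l_0$ and $l_1$.

Consider a tetrahedron of type $1111$. If three of its heights have the same parity, it has two different even lengths and at least one further length. Otherwise it has an even length, and the differences between its odd and even heights take at least three values. In both cases $l_0,l_1\geq1$ and $l_0+l_1\geq5$. If $l_0,l_1\geq2$, then $\rho_0+\rho_1\leq\frac14+\frac18$ and~\eqref{eqn.rho} holds.

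Otherwise, say $l_0=1$, so that $\rho_1\leq\frac1{16}$. There is then a single nonzero even length $\tau$, and every edge of odd length has its even end below its odd end. So the heights of the tetrahedron are
\[
h,\quad h+\tau,\quad h+\tau+L,\quad h+2\tau+L,
\]
with $h$ even and $L>0$ odd. Let $v$ be even and put $w=v+L$. Translates of the edges of this tetrahedron contain the tree with edges
\[
\{v,v-\tau\},\quad \{v,w\},\quad \{w,v-2\tau\},\quad \{w,w-\tau\},\quad \{w-\tau,v-3\tau\}.
\]
The five parities are independent. If $v$ is lowest in its component, no even path in this tree joins $v$ to $v-\tau$, $v-2\tau$ or $v-3\tau$. Hence
\[
\rho_0\leq\tfrac12\big(1-\tfrac12\cdot\tfrac58\big)=\tfrac{11}{32},
\]
which proves~\eqref{eqn.rho}.

There are three surfaces, and each sphere adds $2$ in passing from $-\chi$ to $\chi_-$. So Theorems~\ref{thm.lower} and~\ref{thm.compress}, with~\eqref{eqn.X} and~\eqref{eqn.rho}, give
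\[
D\leq N-2-\frac{13}4+\frac{39}{32}=N-4-\frac1{32}. \qedhere
\]
\end{proof}

\begin{proof}(of Theorem~\ref{thm.main})
Take a reduced triangulation. Propositions~\ref{prop.ess} and~\ref{prop.iness} give $c(M)\geq D+5$, and (M4) gives $c(M)\geq6$. The reverse inequality is~\eqref{eqn.upper}.
\end{proof}

\section{Examples, continued}
\label{sec.examplesb}

\subsection{Nil manifolds}

The slope $x$ is the fibre of a Seifert fibration of $\calK$ over the disc with two cone points of order two. The slope $y$ is the fibre of a fibration over the M\"obius band. In each case the other slope is the boundary slope of a horizontal surface.

\begin{proof}(of Corollary~\ref{cor.nil})
Let $e\geq1$. The gluing $x_1=x_0$, $y_1=y_0+ex_0$ gives the Seifert manifold over $S^2(2,2,2,2)$ with Euler number $\pm e$. The gluing $y_1=x_0$, $x_1=y_0+ex_0$ gives the one over $\RP^2(2,2)$ with Euler number $\pm e$. In both cases $D=e$. The manifolds of the corollary have $e=t+2$ and $e=t+1$, respectively, and Theorem~\ref{thm.main} applies.
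\end{proof}

\subsection{Sol manifolds}

Write $x_1=px_0+qy_0$ and $y_1=rx_0+sy_0$. After changing the signs of the basis vectors, we may assume that $p,q,r,s\geq0$. Then $D$ is the number of times one must subtract the smaller row of $\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)$ from the larger to reach a permutation matrix. For instance, the gluing matrix
\[
\begin{pmatrix}1&1\\ 1&0\end{pmatrix}^{k},\qquad k\geq2,
\]
gives a Sol rational homology sphere of complexity exactly $k+5$.

As a check, up to symmetry there are $3$, $7$ and $17$ gluings of Sol type with $D=2$, $3$ and $4$. Adding the $2$, $2$ and $6$ Sol torus bundles of complexity $7$, $8$ and $9$ gives $5$, $9$ and $23$. These are the numbers of Sol manifolds of those complexities in the census of~\cite{MP}.

\begin{thebibliography}{JRST20b}

\bibitem[Ani01]{Anisov}
Sergei Anisov, \emph{Towards lower bounds for complexity of 3-manifolds: a program}, arXiv:math/0103169.

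\bibitem[BW69]{BW}
Glen Bredon and John Wood, \emph{Non-orientable surfaces in orientable 3-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem[DW26]{DW}
Xiaoming Du and Weibiao Wang, \emph{$\BZ_2$-Thurston norm in Sol manifolds and embeddability of non-orientable surfaces}, arXiv:2603.22894.

\bibitem[GY21]{GY}
Stavros Garoufalidis and Seokbeom Yoon, \emph{Twisted Neumann--Zagier matrices}, arXiv:2109.00379.

\bibitem[GY24]{GY2}
Stavros Garoufalidis and Seokbeom Yoon, \emph{The (twisted/$L^2$)-Alexander polynomial of ideally triangulated 3-manifolds}, arXiv:2401.01536.

\bibitem[HS26]{HS}
William Hobkirk and Jonathan Spreer, \emph{The complexity of $L(3n,1)$}, arXiv:2611.41185.

\bibitem[JR03]{JR}
William Jaco and J.~Hyam Rubinstein, \emph{0-efficient triangulations of 3-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

\bibitem[JRST20a]{JRST:ideal}
William Jaco, J.~Hyam Rubinstein, Jonathan Spreer, and Stephan Tillmann, \emph{On minimal ideal triangulations of cusped hyperbolic 3-manifolds}, J. Topol. \textbf{13} (2020), 308--342.

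\bibitem[JRST20b]{JRST:II}
William Jaco, J.~Hyam Rubinstein, Jonathan Spreer, and Stephan Tillmann, \emph{$\BZ_2$-Thurston norm and complexity of 3-manifolds, II}, Algebr. Geom. Topol. \textbf{20} (2020), 503--529.

\bibitem[JRT09]{JRT:lens}
William Jaco, J.~Hyam Rubinstein, and Stephan Tillmann, \emph{Minimal triangulations for an infinite family of lens spaces}, J. Topol. \textbf{2} (2009), 157--180.

\bibitem[JRT13]{JRT:Z2}
William Jaco, J.~Hyam Rubinstein, and Stephan Tillmann, \emph{$\BZ_2$-Thurston norm and complexity of 3-manifolds}, Math. Ann. \textbf{356} (2013), 1--22.

\bibitem[LP22]{LP}
Marc Lackenby and Jessica Purcell, \emph{The triangulation complexity of elliptic and sol 3-manifolds}, arXiv:2212.04683.

\bibitem[Mat90]{Matveev}
Sergei Matveev, \emph{Complexity theory of three-dimensional manifolds}, Acta Appl. Math. \textbf{19} (1990), 101--130.

\bibitem[MP04]{MP}
Bruno Martelli and Carlo Petronio, \emph{Complexity of geometric three-manifolds}, Geom. Dedicata \textbf{108} (2004), 15--69; arXiv:math/0303249.

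\bibitem[Nak17]{Nakamura}
Kei Nakamura, \emph{The complexity of prime 3-manifolds and the first $\BZ/2\BZ$-cohomology of small rank}, arXiv:1712.02607.

\bibitem[Swa13]{Swartz}
Ed Swartz, \emph{The average dual surface of a cohomology class and minimal simplicial decompositions of infinitely many lens spaces}, preprint, 2013.

\end{thebibliography}
\end{document}
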